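\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{tcolorbox}
\tcbset{arc=0mm,colframe=white,colback=black!7.5!white}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\Du}{\mathrm{D}\uu}
\newcommand{\trC}{\mathrm{tr}(\CC)}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
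\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\title{A short existence proof for viscoelastic\\ phase separation in the regular case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Brunk and Luk\'a\v{c}ov\'a-Medvi\v{d}ov\'a on global weak solutions for viscoelastic phase separation in two dimensions. The model couples a Cahn-Hilliard equation, a cross-diffusive bulk stress and the Navier-Stokes-Peterlin system. We give weight one to the quantities in the energy and weight two to the gradients in the dissipation. Then the fluxes have weight at most two and the sources at most three. This one observation yields the bounds and the limits of all coupling terms, as well as the energy inequality. We also state three hypotheses that the original proof uses tacitly and show that none of them can be omitted.
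\end{abstract}

\section{Introduction}
When a polymer solution demixes, its two components move on very different time scales. The slow component stores stress and can form a transient network. Tanaka~\cite{Tanaka} described this \emph{viscoelastic phase separation} by adding a bulk stress and an elastic stress to the diffuse interface model of a binary fluid. A version compatible with the second law of thermodynamics is due to Zhou, Zhang and E~\cite{ZZE}.

Weak solutions of the Navier-Stokes-Cahn-Hilliard system were constructed in~\cite{Boyer}, and those of the diffusive Peterlin model in~\cite{LMN}. Brunk and Luk\'a\v{c}ov\'a-Medvi\v{d}ov\'a~\cite[Theorem~4.1]{BL} proved global existence in two dimensions for the coupled system with a regular potential and positive mobility. Later works address degenerate mobilities~\cite{BL2} and a three-dimensional model with additional bulk stress diffusion and no conformation tensor~\cite{Brunk}. Gradient flow constructions were given by Gau and Hopf~\cite{GH} and by Gau, Hopf and Liero~\cite{GHL}. They concern models without fluid flow and do not contain the theorem of~\cite{BL}, of which we know no other proof.

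The argument in~\cite{BL} splits the system into sixteen operators and estimates each of them. It then applies the Aubin-Lions lemma to each unknown and passes to the limit term by term. Our aim is to show that these steps are unnecessary. We keep the Galerkin method and the energy of~\cite{BL}, and proceed differently in three respects.
\begin{itemize}
\item \emph{Bounds come from a count of weights.} We use $r=A(\phi)q$ as a variable, where $q$ is the bulk stress and $A(\phi)$ the bulk modulus. The quantities in the energy are bounded in $L^4$ of space-time and the dissipated gradients in $L^2$. So an expression of weight $d$ is bounded in $L^{4/d}$. The gradient of $q$, which needs a separate absorption argument in~\cite{BL}, is just one more expression of weight two.
\item \emph{Limits come from the same count.} An expression of weight at most three cannot contain a product of two dissipated gradients, and is therefore weakly continuous. One lemma handles the four evolution equations and the dissipation.
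\item \emph{Time derivatives of the approximations are never estimated.} Compactness, the initial condition and the time regularity are all read off from the integrated equation. The lemmas of Aubin-Lions and Gronwall are not used, and neither is the second derivative of the potential.
\end{itemize}
The individual tools are classical. The compactness argument is E.~Hopf's~\cite{Hopf}. The weak continuity of expressions that are affine in the highest derivatives is a familiar principle, see~\cite{Francu}; our version extends \cite[Lemma~2.2]{BL} and \cite[Chapter~1, Lemme~1.3]{Lions}. Space-time interpolation was applied to $\na(A(\phi)q)$ in~\cite{Brunk}. The $L^4$ bound in time for $\Delta\phi$ is known for the Navier-Stokes-Cahn-Hilliard system, see~\cite{GMT}, and the cancellation of the elastic terms goes back to~\cite{LMN}. Our contribution is the reduction of the proof to the count of weights.

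Section~2 contains the model and the lemma on weights, and Section~3 the notion of weak solution. In Section~4 we state the theorem and compare its hypotheses with those of~\cite{BL}. Sections~5--8 contain the proof. The Appendix, which the proof does not need, gives counterexamples to the statement without its tacit hypotheses.

\section{Mathematical Model}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, $T>0$ and $Q=(0,T)\times\Omega$. The unknowns are the volume fraction $\phi$, the bulk stress $q$, the chemical potential $\mu$, the velocity $\uu$, the pressure $\pi$ and the conformation tensor $\CC$. They satisfy
\begin{tcolorbox}
\begin{equation}\label{eq:model}
\begin{aligned}
\p_t\phi+\uu\cdot\na\phi&=\dv\big(m\na\mu-\kappa n\na r\big),\\
\p_tq+\uu\cdot\na q&=-q/\tau+A\dv\big(\na r-\kappa n\na\mu\big),\\
\p_t\uu+(\uu\cdot\na)\uu&=\dv(\eta\Du+\TT)-\na\pi+\mu\na\phi,\qquad \dv\uu=0,\\
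\p_t\CC+(\uu\cdot\na)\CC&=(\na\uu)\CC+\CC(\na\uu)^\top-h\,\trC(\TT-\I)+\varepsilon\Delta\CC,\\
r=Aq,\qquad \TT&=\trC\CC,\qquad \mu=-c_0\Delta\phi+f(\phi),
\end{aligned}
\end{equation}
\end{tcolorbox}
\noindent with $\uu=0$ and homogeneous Neumann conditions for $\phi,\mu,q,\CC$ on $\p\Omega$. Here $\Du=\frac12(\na\uu+\na\uu^\top)$ and $f=F'$. The coefficients $m,n,\tau,A,\eta,h$ are always evaluated at $\phi$. The viscosity is normalized as in the weak formulation and the energy inequality of~\cite{BL}; the strong form printed there corresponds to replacing $\eta$ by $2\eta$.

\subsection{Assumptions}
Let $c_0,\varepsilon>0$ and $\kappa\in[0,1)$. We assume that
\begin{equation}\label{eq:ass}
\begin{gathered}
m,n,\tau,A,A',\eta,h\ \text{ are bounded and continuous on }\R,\\
m,\tau,A,\eta,h\ \text{ have positive lower bounds},\\
F\in C^1(\R)\ \text{ is bounded below},\qquad |f(s)|\le c(1+|s|^{p-1})\ \text{ for some }p\ge2.
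\end{gathered}
\end{equation}
All of this is part of the hypotheses of~\cite[Theorem~4.1]{BL}. The two mobilities are related by
\begin{equation}\label{eq:mob}
n^2\le m\qquad\text{if }\kappa>0.
\end{equation}
This includes the case $m=n^2$, which arises in the derivation of the model.

\subsection{Preliminaries}
We write $\norm{\cdot}_s$ for the norm of $L^s(\Omega)$ and $(\cdot,\cdot)$ for the integral over $\Omega$ of a Euclidean product. Let $H$ and $V$ be the closures in $L^2$ and $H^1$ of the smooth, compactly supported, divergence-free vector fields. Set $W=H^1(\Omega)^{2\times2}$ and
\[
\cH=L^2(\Omega)\times L^2(\Omega)\times H\times L^2(\Omega)^{2\times2},\qquad
\cV=H^1(\Omega)\times H^1(\Omega)\times V\times W.
\]
We use Poincar\'e's inequality, the compactness of $H^1(\Omega)\subset L^s(\Omega)$ for $s<\infty$, Korn's identity $\norm{\na\vv}_2^2=2\norm{\mathrm D\vv}_2^2$ on $V$, and Ladyzhenskaya's inequality
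\begin{equation}\label{eq:lad}
\norm{v}_4^4\le c\norm{v}_2^2\big(\norm{v}_2^2+\norm{\na v}_2^2\big),\qquad v\in H^1(\Omega).
\end{equation}

Let $X$ be the domain of the Neumann Laplacian with its graph norm. Thus $\psi\in X$ means that $\psi\in H^1(\Omega)$, $\Delta\psi\in L^2(\Omega)$ and $(\na\psi,\na\xi)=-(\Delta\psi,\xi)$ for all $\xi\in H^1(\Omega)$. We call $\Omega$ \emph{$H^2$-regular} if $X\hookrightarrow H^2(\Omega)$. Convex domains and $C^{1,1}$ domains have this property~\cite[Chapters~2 and~3]{Grisvard}. It implies
\begin{equation}\label{eq:ell}
\norm{\na\psi}_4\le c\big(\norm{\psi}_2+\norm{\Delta\psi}_2\big),\qquad\psi\in X.
\end{equation}
In fact \eqref{eq:ell} holds on every bounded Lipschitz domain in $\R^2$, since $X\hookrightarrow H^{3/2}(\Omega)$, see \cite{JK} and \cite[Theorem~1.2]{BGM}, and $H^{1/2}(\Omega)\hookrightarrow L^4(\Omega)$. This refinement is needed only for domains that are not $H^2$-regular.

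Throughout the paper we abbreviate
\[
U=(\phi,q,\uu,\CC),\qquad z=(U,\na\phi),\qquad y=(\na\mu,\na r,\na\uu,\na\CC).
\]
In the next definition and lemma, the entries of $z$ and $y$ are treated as independent variables.

\begin{Definition}
A function $G(z,y)$ \emph{has weight $d$} if each of its components is a finite sum of monomials $b(\phi)z^\alpha y^\beta$, with $b$ bounded and continuous and $|\alpha|+2|\beta|\le d$.
\end{Definition}

\begin{Lemma}\label{lem:weight}
Let $M$ be a set of finite measure and let $G$ have weight $d\in\{2,3\}$.
\begin{enumerate}[i)]
\item We have $|G(z,y)|^{4/d}\le c\,(1+|z|^4+|y|^2)$.
\item Let $z_k$ be bounded in $L^4(M)$, $z_k\to z$ a.e., and $y_k\wto y$ in $L^2(M)$. Then $G(z_k,y_k)\wto G(z,y)$ in $L^{4/d}(M)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Each monomial is bounded by $c(1+|z|+|y|^{1/2})^d$, which gives i). In ii) the sequence $G(z_k,y_k)$ is thus bounded in the reflexive space $L^{4/d}(M)$, and it suffices to identify its weak cluster points. Since $d<4$, we have $|\beta|\le1$ in every monomial. Hence $G(z,y)=G_0(z)+G_1(z)y$ with continuous $G_0,G_1$. By Egorov's theorem there are sets $M'\subset M$, with complement of arbitrarily small measure, on which $z$ is bounded and $z_k\to z$ uniformly. On such a set $G_i(z_k)\to G_i(z)$ uniformly, so $G(z_k,y_k)\wto G(z,y)$ in $L^2(M')$. Every cluster point therefore equals $G(z,y)$ a.e.
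\end{proof}

\section{Weak solution}
\begin{Definition}\label{def:weak}
Let $U_0=(\phi_0,q_0,\uu_0,\CC_0)\in\cH$ with $\phi_0\in H^1(\Omega)$. A pair $(U,\mu)$ is a \emph{weak solution} of \eqref{eq:model} if
\begin{gather*}
U\in L^\infty(0,T;\cH)\cap L^2(0,T;\cV),\qquad \phi\in L^\infty(0,T;H^1)\cap L^2(0,T;X),\qquad \mu\in L^2(0,T;H^1),\\
(\p_t\phi,\p_t\uu)\in L^2\big(0,T;(H^1\times V)^*\big),\qquad (\p_tq,\p_t\CC)\in L^{4/3}\big(0,T;(H^1\times W)^*\big),
\end{gather*}
$U(0)=U_0$, and for a.e.\ $t$, all $\Psi=(\psi,\zeta,\vv,\DD)\in\cV$ and all $\xi\in H^1(\Omega)$,
\begin{equation}\label{eq:weak}
\begin{aligned}
&\pair{\p_t\phi}{\psi}+(\uu\cdot\na\phi,\psi)+(m\na\mu-\kappa n\na r,\na\psi)=0,\\
&\pair{\p_tq}{\zeta}+(\uu\cdot\na q+q/\tau,\zeta)+\big(\na r-\kappa n\na\mu,\na(A\zeta)\big)=0,\\
&\pair{\p_t\uu}{\vv}+\big((\uu\cdot\na)\uu+\phi\na\mu,\vv\big)+(\eta\Du,\mathrm D\vv)+(\TT,\na\vv)=0,\\
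&\pair{\p_t\CC}{\DD}+\big((\uu\cdot\na)\CC-(\na\uu)\CC-\CC(\na\uu)^\top+h\,\trC(\TT-\I),\DD\big)+\varepsilon(\na\CC,\na\DD)=0,\\
&(\mu,\xi)=c_0(\na\phi,\na\xi)+(f(\phi),\xi).
\end{aligned}
\end{equation}
\end{Definition}
On an $H^2$-regular domain this is \cite[Definition~3.1]{BL}, with the misprinted sign of the viscous term corrected as in the Galerkin system there.

We integrate the convective terms by parts and expand $\na(A\zeta)=A\na\zeta+A'\zeta\na\phi$. The first four equations then become the single equation
\begin{equation}\label{eq:one}
\p_tU+\cN=0\ \text{ in }\cV^*,\qquad \pair{\cN}{\Psi}:=(J,\na\Psi)+(g,\Psi),
\end{equation}
where
\[
J=\begin{pmatrix} m\na\mu-\kappa n\na r\\ A(\na r-\kappa n\na\mu)\\ \eta\Du+\TT\\ \varepsilon\na\CC\end{pmatrix}-U\otimes\uu,
\qquad
g=\begin{pmatrix}0\\ q/\tau+A'\na\phi\cdot(\na r-\kappa n\na\mu)\\ \phi\na\mu\\ h\,\trC(\TT-\I)-(\na\uu)\CC-\CC(\na\uu)^\top\end{pmatrix}.
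\]
Inspection shows that \emph{$J$ has weight $2$ and $g$ has weight $3$}.

The energy and the dissipation are
\[
E(U)=\int_\Omega\frac{c_0}2|\na\phi|^2+F(\phi)+\frac12q^2+\frac12|\uu|^2+\frac14|\CC|^2\dx,\qquad
\cD=\int_\Omega|B|^2-\frac h2\,\trC^2\dx,
\]
where
\[
B=\Big(\sqrt{(1-\kappa)m}\,\na\mu,\ \sqrt{1-\kappa}\,\na r,\ q/\sqrt\tau,\ \sqrt\eta\,\Du,\ \sqrt{\varepsilon/2}\,\na\CC,\ \tfrac12\sqrt h\,\trC^2\Big).
\]
Both $B$ and $h\,\trC^2$ have weight $2$. The integrated energy inequality of \cite[Lemma~3.3]{BL} reads
\begin{equation}\label{eq:energy}
E(U(t))+\int_0^t\cD\ds\le E(U_0).
\end{equation}
Korn's identity and $\frac14s^4-\frac12s^2\ge-\frac14$ give
\begin{equation}\label{eq:coercive}
\cD\ge c^{-1}\norm{y}_2^2-c.
\end{equation}

\begin{Lemma}\label{lem:energy}
Let $U\in\cV$, $\phi\in X$ and $\mu\in H^1(\Omega)$. For $\Psi=(\mu,q,\uu,\frac12\CC)$ we have $\pair{\cN}{\Psi}=\cD+\cR$, where
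\begin{align*}
\cR=\int_\Omega\ &\kappa\big(m|\na\mu|^2-2n\na\mu\cdot\na r+|\na r|^2\big)+\frac h4\,\trC^2\big(2|\CC|^2-\trC^2\big)\\
&+\Big(\TT-\frac12(\CC\CC^\top+\CC^\top\CC)\Big):\na\uu\dx.
\end{align*}
If \eqref{eq:mob} holds and $\CC$ is symmetric, then $\cR\ge0$.
\end{Lemma}
\begin{proof}
By \eqref{eq:ell} we have $z\in L^4(\Omega)$ and $r\in H^1(\Omega)$, so all integrals exist. Since $\uu\in V$,
\[
(U\otimes\uu,\na\Psi)=(\phi\uu,\na\mu)+\int_\Omega\uu\cdot\na\Big(\frac12q^2+\frac12|\uu|^2+\frac14|\CC|^2\Big)\dx=(\phi\na\mu,\uu).
\]
Thus convection cancels the third component of $g$. As $A\na q+A'q\na\phi=\na r$, the remaining terms of the four rows are the integrals of
\begin{gather*}
(m\na\mu-\kappa n\na r)\cdot\na\mu,\qquad (\na r-\kappa n\na\mu)\cdot\na r+q^2/\tau,\qquad \eta|\Du|^2+\TT:\na\uu,\\
\frac\varepsilon2|\na\CC|^2+\frac h2\,\trC^2\big(|\CC|^2-1\big)-\frac12(\CC\CC^\top+\CC^\top\CC):\na\uu.
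\end{gather*}
Their sum is $\cD+\cR$. The first term of $\cR$ is nonnegative by \eqref{eq:mob}, and the second because $\trC^2\le2|\CC|^2$. For symmetric $\CC$ the Cayley-Hamilton theorem gives $\TT-\CC^2=\det(\CC)\I$. The third term is then $\det(\CC)\dv\uu=0$.
\end{proof}

\section{Main Results}
\begin{tcolorbox}
\begin{Theorem}\label{thm:main}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, $T>0$ and $\kappa\in[0,1)$, and assume \eqref{eq:ass} and \eqref{eq:mob}. For every $U_0\in\cH$ with $\phi_0\in H^1(\Omega)$ and symmetric $\CC_0$, system \eqref{eq:model} has a weak solution that satisfies the energy inequality \eqref{eq:energy} for all $t\in[0,T]$. In particular $\phi\in L^2(0,T;H^2(\Omega))$ if $\Omega$ is $H^2$-regular.
\end{Theorem}
\end{tcolorbox}

\begin{Remark}\label{rem:tacit}
This is \cite[Theorem~4.1]{BL}, without the assumptions on $F''$. Three conditions appear above that are not listed in that theorem, although its proof uses them.
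\begin{itemize}
\item Condition \eqref{eq:mob} is used to absorb the cross-diffusion in \cite[Theorem~3.2, Lemma~3.3]{BL}.
\item The symmetry of the conformation tensor is used in \cite[Lemma~3.3]{BL}.
\item The $H^2$-regularity of $\Omega$ is used in \cite[Lemma~2.8]{BL}. We need it only for the last assertion.
\end{itemize}
The Appendix shows that the theorem becomes false if any one of them is omitted.
\end{Remark}

\begin{Remark}
The proof has four steps.
\begin{enumerate}[1)]
\item We project \eqref{eq:one} onto eigenfunctions (Section~5).
\item We bound $y$ in $L^2(Q)$ and $z$ in $L^4(Q)$ (Section~6).
\item We obtain a.e.\ convergence of $z$ from the integrated equation (Section~7).
\item We apply Lemma~\ref{lem:weight} to the equation and to the dissipation (Section~8).
\end{enumerate}
\end{Remark}

\section{Galerkin Approximation}
If $\CC$ is symmetric, so are the last components of $J$ and $g$. The equation for $\CC$ then holds trivially for skew-symmetric test functions. In Sections~5--8 we may therefore restrict the last components of $\cH$ and $\cV$ to symmetric matrices.

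Let $X_k\subset X$ be spanned by the first $k$ eigenfunctions of the Neumann Laplacian; it contains the constants. Let $V_k\subset V$ be spanned by the first $k$ eigenfunctions of the Stokes operator, and put
\[
\cV_k=X_k\times X_k\times V_k\times(X_k)^{2\times2}_{\mathrm{sym}}.
\]
We denote by $P_k$ the $L^2$-orthogonal projection onto $X_k$ or $\cV_k$. By the spectral theorem, $P_k$ converges strongly to the identity in $L^2(\Omega)$, $H^1(\Omega)$, $\cH$ and $\cV$. Since the eigenvalues tend to infinity,
\begin{equation}\label{eq:tail}
\norm{\Psi-P_k\Psi}_2\le\delta_k\norm{\Psi}_{\cV}\quad\text{for }\Psi\in\cV,\qquad\text{with }\delta_k\to0.
\end{equation}
We look for $U_k(t)\in\cV_k$ with $U_k(0)=P_kU_0$ and
\begin{equation}\label{eq:gal}
(\p_tU_k,\Psi)+\pair{\cN_k}{\Psi}=0\quad\text{for all }\Psi\in\cV_k,\qquad \mu_k:=-c_0\Delta\phi_k+P_kf(\phi_k).
\end{equation}
An index $k$ on $\cN,J,g,z,y,r,B,\cD$ means evaluation at $(U_k,\mu_k)$. By \eqref{eq:ell}, Lemma~\ref{lem:weight}~i) and dominated convergence, $\pair{\cN_k}{\Psi}$ depends continuously on $U_k\in\cV_k$. Peano's theorem gives a $C^1$ solution, which can be continued as long as it stays bounded.

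\section{A priori Estimates}
From now on, constants do not depend on $k$.

\subsection{Energy inequality}
Take $\Psi=(\mu_k,q_k,\uu_k,\frac12\CC_k)$ in \eqref{eq:gal}. As $\p_t\phi_k\in X_k$, we have $(\p_tU_k,\Psi)=\frac{\mathrm d}{\mathrm dt}E(U_k)$. Lemma~\ref{lem:energy} gives
\begin{equation}\label{eq:galenergy}
E(U_k(t))+\int_0^t\cD_k\ds\le E(P_kU_0).
\end{equation}
The right-hand side tends to $E(U_0)$, because $P_k\phi_0\to\phi_0$ in $H^1(\Omega)$ and $F$ has polynomial growth. The choice $\Psi=(1,0,0,0)$ shows that the mean of $\phi_k$ equals that of $\phi_0$ at all times. By \eqref{eq:coercive}, the lower bound on $F$ and Poincar\'e's inequality, $U_k$ exists on $[0,T]$ and
\begin{equation}\label{eq:bound}
\sup_{t\in[0,T]}\big(\norm{U_k(t)}_2+\norm{\na\phi_k(t)}_2\big)+\norm{y_k}_{L^2(Q)}\le c.
\end{equation}

\subsection{The $L^4$ estimate}
\begin{Lemma}\label{lem:L4}
Let $U\in\cV$, $\phi\in X$ and $\mu=-c_0\Delta\phi+Pf(\phi)\in H^1(\Omega)$, where $P$ is one of the $P_k$ or the identity. If $\norm{U}_2+\norm{\na\phi}_2\le L$, then
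\[
\norm{\mu}_2^4+\norm{\Delta\phi}_2^4+\norm{z}_4^4+\norm{\na q}_2^2\le c(L)\big(1+\norm{y}_2^2\big).
\]
\end{Lemma}
\begin{proof}
The Sobolev embedding gives $\norm{\phi}_4+\norm{Pf(\phi)}_2\le c$. Hence
\[
\norm{\mu}_2^2=c_0(\na\phi,\na\mu)+(Pf(\phi),\mu)\le c\norm{\na\mu}_2+c\norm{\mu}_2,
\]
so that $\norm{\mu}_2^2\le c(1+\norm{y}_2)$. The same bound follows for $\norm{\Delta\phi}_2^2$, since $c_0\Delta\phi=Pf(\phi)-\mu$, and then for $\norm{\na\phi}_4^2$ by \eqref{eq:ell}. The functions $r,\uu,\CC$ are bounded in $L^2(\Omega)$ and their gradients are entries of $y$, so \eqref{eq:lad} bounds the fourth powers of their $L^4$ norms by $c(1+\norm{y}_2^2)$. As $|q|\le c|r|$, this completes the estimate of $z$. Finally, $\na q=(\na r-A'q\na\phi)/A$ has weight $2$, and Lemma~\ref{lem:weight}~i) applies.
\end{proof}

We integrate this estimate in time and use \eqref{eq:bound} and Lemma~\ref{lem:weight}~i). The result is
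\begin{equation}\label{eq:all}
\begin{aligned}
\norm{U_k}_{L^2(0,T;\cV)}+\norm{\phi_k}_{L^2(0,T;X)}+\norm{\mu_k}_{L^2(0,T;H^1)}&\le c,\\
\norm{z_k}_{L^4(Q)}+\norm{J_k}_{L^2(Q)}+\norm{g_k}_{L^{4/3}(Q)}&\le c.
\end{aligned}
\end{equation}

\section{Compactness}
Choose a subsequence along which $\mu_k\wto\mu$ in $L^2(0,T;H^1)$ and $J_k,g_k$ converge weakly in $L^2(Q)$ and $L^{4/3}(Q)$. For $\Psi\in\cV_j$ and $k\ge j$, integration of \eqref{eq:gal} gives
\begin{equation}\label{eq:int}
(U_k(t),\Psi)=(U_0,\Psi)-\int_0^t(J_k,\na\Psi)+(g_k,\Psi)\ds.
\end{equation}
The right-hand side converges for every $t$. Since $U_k(t)$ is bounded in $\cH$ and $\bigcup_j\cV_j$ is dense, there is $U(t)\in\cH$ with
\begin{equation}\label{eq:pointwise}
U_k(t)\wto U(t)\ \text{ in }\cH,\qquad \phi_k(t)\wto\phi(t)\ \text{ in }H^1(\Omega),\qquad\text{for every }t\in[0,T].
\end{equation}
The second convergence follows from the first and \eqref{eq:bound}. By \eqref{eq:tail} and \eqref{eq:all},
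\[
\norm{U_k-U_l}_{L^2(Q)}\le\norm{P_j(U_k-U_l)}_{L^2(Q)}+c\,\delta_j.
\]
For fixed $j$ the projection $P_j$ has finite rank, so the first term tends to zero as $k,l\to\infty$, by \eqref{eq:pointwise} and dominated convergence in $t$. Letting $j\to\infty$, we find $U_k\to U$ in $L^2(Q)$. Moreover,
\[
\norm{\na(\phi_k-\phi_l)}_{L^2(Q)}^2\le\norm{\Delta(\phi_k-\phi_l)}_{L^2(Q)}\norm{\phi_k-\phi_l}_{L^2(Q)}\to0.
\]
Along a further subsequence we have $z_k\to z$ a.e.\ in $Q$, and $r_k\to r=A(\phi)q$ in $L^2(Q)$ since $A$ is bounded and continuous. The bound \eqref{eq:bound} now gives $y_k\wto y$ in $L^2(Q)$, where $z$ and $y$ are formed from $(U,\mu)$. The limit inherits the bounds on $U_k$, $\phi_k$ and $\mu_k$ in \eqref{eq:bound} and \eqref{eq:all}.

\section{Limit passing}
The hypotheses of Lemma~\ref{lem:weight}~ii) hold with $M=Q$. Therefore
\begin{equation}\label{eq:limits}
\big(J_k,\,B_k,\,h(\phi_k)\mathrm{tr}(\CC_k)^2\big)\wto\big(J,\,B,\,h(\phi)\trC^2\big)\ \text{ in }L^2(Q),\qquad g_k\wto g\ \text{ in }L^{4/3}(Q).
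\end{equation}

\subsection{The equations}
Since $\cV\subset L^4(\Omega)$, we have $\norm{\cN}_{\cV^*}\le c(\norm{J}_2+\norm{g}_{4/3})$, so $\cN\in L^{4/3}(0,T;\cV^*)$. Letting $k\to\infty$ in \eqref{eq:int} and using the density of $\bigcup_j\cV_j$ in $\cV$, we obtain
\[
U(t)=U_0-\int_0^t\cN\ds\quad\text{in }\cV^*\text{ for all }t\in[0,T].
\]
This gives \eqref{eq:one}, the initial condition and $\p_tU\in L^{4/3}(0,T;\cV^*)$. The first component of $g$ vanishes and the third satisfies $\norm{\phi\na\mu}_{4/3}\le\norm{\phi}_4\norm{\na\mu}_2\le c\norm{\na\mu}_2$. Hence $\p_t\phi$ and $\p_t\uu$ are square integrable in time, as required.

By \eqref{eq:pointwise}, $\phi_k(t)\to\phi(t)$ in $L^s(\Omega)$ for all $t$ and all $s<\infty$. The growth condition on $f$ then gives
\begin{equation}\label{eq:pot}
f(\phi_k(t))\to f(\phi(t))\ \text{ in }L^2(\Omega),\qquad F(\phi_k(t))\to F(\phi(t))\ \text{ in }L^1(\Omega).
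\end{equation}
By \eqref{eq:bound} and dominated convergence in $t$, $P_kf(\phi_k)\to f(\phi)$ in $L^2(Q)$. Since $\phi_k\wto\phi$ in $L^2(0,T;X)$, the definition of $\mu_k$ yields $\mu=-c_0\Delta\phi+f(\phi)$. This is the last equation of \eqref{eq:weak}, so $(U,\mu)$ is a weak solution.

\subsection{The energy inequality}
Fix $t\in[0,T]$. The $L^2$ norm is weakly lower semicontinuous, so \eqref{eq:pointwise}, \eqref{eq:pot} and \eqref{eq:limits} give
\[
E(U(t))\le\liminf_{k\to\infty}E(U_k(t)),\qquad \int_0^t\cD\ds\le\liminf_{k\to\infty}\int_0^t\cD_k\ds.
\]
Thus \eqref{eq:galenergy} implies \eqref{eq:energy}, and Theorem~\ref{thm:main} is proved.\qed

\section{Conclusion and Outlook}
The existence theorem rests on two properties of \eqref{eq:model}. The dissipation controls $y$ in $L^2$ and $z$ in $L^4$, and no term of the system has weight above three. The restriction $\kappa<1$ enters only through the coercivity estimate \eqref{eq:coercive}. For $\kappa=1$ and $m=n^2$, only the combination $n\na\mu-\na r$ of these two gradients is dissipated. Like the proof in~\cite{BL}, our argument does not cover that case.

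\section{Appendix}
We show that none of the three conditions in Remark~\ref{rem:tacit} can be omitted. Let
\[
m=A=\tau=\eta=h=c_0=\varepsilon=1,\qquad F=0,\qquad \kappa\in(0,1),
\]
and let $n$ be a positive constant. These choices satisfy all the hypotheses printed in~\cite{BL}. Here $\cH$ and $\cV$ again contain all matrices, and \eqref{eq:mob} is not assumed. We consider data $U_0\in\cV$ with $\phi_0\in X$ and $\mu_0:=-\Delta\phi_0\in H^1(\Omega)$. Let $z_0,\cD_0,\cR_0$ be the values of $z,\cD,\cR$ at $(U_0,\mu_0)$.

\begin{Lemma}\label{lem:nec}
Suppose that a weak solution with these data satisfies \eqref{eq:energy} for a.e.\ $t$. Then $\cR_0\ge0$. Moreover, outside any given null set there are times $t_j\to0$ with $\phi(t_j)\wto\phi_0$ in $X$.
\end{Lemma}
\begin{proof}
Put $\Psi_0=(\mu_0,q_0,\uu_0,\frac12\CC_0)$. As $E$ is now a nonnegative quadratic form,
\[
E(U(t))-E(U_0)\ge(U(t)-U_0,\Psi_0)=-\int_0^t\pair{\cN}{\Psi_0}\ds.
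\]
Together with \eqref{eq:energy} this gives $\int_0^t(\cD-\pair{\cN}{\Psi_0})\ds\le0$ for a.e.\ $t$. So outside any null set there are times $t_j\to0$ at which $\cD\le\pair{\cN}{\Psi_0}$ and at which Lemma~\ref{lem:L4} applies with a common $L$. At these times, by \eqref{eq:coercive} and Lemma~\ref{lem:weight}~i),
\[
c^{-1}\norm{y}_2^2-c\le\cD\le\pair{\cN}{\Psi_0}\le c\big(1+\norm{y}_2^{3/2}\big).
\]
Hence $y(t_j)$ is bounded in $L^2(\Omega)$. By Lemma~\ref{lem:L4}, $U(t_j)$, $\phi(t_j)$ and $\mu(t_j)=-\Delta\phi(t_j)$ are bounded in $\cV$, $X$ and $H^1(\Omega)$. Since $U\in C([0,T];\cV^*)$, they converge weakly to $U_0$, $\phi_0$ and $\mu_0$. The embeddings $\cV\subset\cH$ and $X\subset H^1(\Omega)$ are compact, so $z(t_j)\to z_0$ a.e.\ along a subsequence. Lemma~\ref{lem:weight}~ii) with $M=\Omega$ and Lemma~\ref{lem:energy} now give
\[
\cD_0\le\liminf_{j\to\infty}\cD(t_j)\le\lim_{j\to\infty}\pair{\cN(t_j)}{\Psi_0}=\cD_0+\cR_0.\qedhere
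\]
\end{proof}

\noindent\textbf{The mobilities.} Let $n>1$, so that \eqref{eq:mob} fails. Take a nonconstant Neumann eigenfunction $\phi_0$, and $q_0=\mu_0$, $\uu_0=0$, $\CC_0=0$. Then $\cR_0=2\kappa(1-n)\norm{\na\mu_0}_2^2<0$, and no weak solution satisfies \eqref{eq:energy}.

\medskip
\noindent\textbf{Symmetry.} Let $n=1$ and $\phi_0=q_0=0$, and let $\uu_0\ne0$ be smooth, compactly supported and divergence-free. Put $\KK=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, $\omega=\KK:\na\uu_0$ and $\CC_0=\I-\frac14\omega\KK$. Then $\mathrm{tr}(\CC_0)=2$ and $\CC_0\CC_0^\top=\CC_0^\top\CC_0=(1+\omega^2/16)\I$, so
\[
\cR_0=\int_\Omega\frac14\omega^2-\frac12\omega^2\dx=-\frac14\norm{\na\uu_0}_2^2<0.
\]
Again no weak solution satisfies \eqref{eq:energy}.

\medskip
\noindent\textbf{The domain.} Let $n=1$ and let $\Omega$ be a nonconvex polygon. Then $X\cap H^2(\Omega)$ is a closed proper subspace of $X$, see \cite[Chapter~4]{Grisvard}. The Neumann eigenfunctions span a dense subspace of $X$, so one of them is not in $H^2(\Omega)$. Take it as $\phi_0$ and let the other data vanish. Closed subspaces are weakly closed, so by Lemma~\ref{lem:nec} no weak solution satisfying \eqref{eq:energy} has $\phi\in L^2(0,T;H^2(\Omega))$.

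\end{document}
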